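\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\cI}{\mathcal I}
\newcommand{\vote}{{\sf vote}}
\newcommand{\weakvote}{{\sf vote}^{\bullet}}
\newcommand{\gain}{{\sf gain}}
\newcommand{\wt}{{\sf wt}}
\newcommand{\nxt}{{\sf next}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{Settling the Verification Problem for Popular Matchings\\ with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a given matching is popular in a two-sided market with matroid constraints. Cs\'aji, Kir\'aly and Yokoi showed how to find a maximum popular matching in this model, and left the testing problem open for each of their four notions of popularity. We prove that all four problems are coNP-complete. In fact, it is NP-hard to distinguish matchings that satisfy the strongest notion from those that violate the weakest one, even if every agent has at most four acceptable partners. We also show that finding a popular matching with two prescribed edges is $\Sigma_2^p$-hard, and that certifying popularity may require exponentially many oracle queries. On the positive side, for arbitrary matroids, a defeat by a linear margin under all pairings can be detected through an exchange of constant size. Detecting a polynomially smaller margin is NP-hard.
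\end{abstract}

\section{Introduction}

A matching in a market with preferences is \emph{popular} if no other matching wins a majority vote against it. The definition refers to exponentially many competitors, but in the marriage model it is easy to check. A strongest competitor can be found by a weighted matching computation, and popular matchings are characterized by forbidden alternating paths and cycles \cite{BIM,HK}. These descriptions underlie much of the theory that followed the theorem of G\"ardenfors \cite{Gar} that stable matchings are popular. They also place the hard problems of the area in NP. An example is the existence of a popular matching with two prescribed edges, which is NP-complete by a result of Faenza et al.\ \cite{FKPZ}.

Popularity was extended to agents with capacities by Brandl and Kavitha \cite{BK}, to laminar quotas by Nasre and Rawat \cite{NR}, and to matroid constraints by Kamiyama \cite{Kam}. An agent with several partners votes by pairing its old partners with the new ones, and different rules for choosing the pairing lead to different notions. Cs\'aji, Kir\'aly and Yokoi \cite{CKY} distinguished four of them and proved that
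\begin{equation}\label{eq:chain}
\text{super popular}\ \Rightarrow\ \text{popular}\ \Rightarrow\ \text{defendable}\ \Rightarrow\ \text{weakly defendable}.
\end{equation}
They showed that, for arbitrary matroids, one can efficiently find a super popular solution that has maximum size among the weakly defendable ones. They proved that verification is hard for a different, lexicographic voting rule, and asked whether any of the properties in \eqref{eq:chain} can be tested in polynomial time.

We give a negative answer for all four properties, and for every property between them. As in \cite{CKY}, we use the language of matroid intersection, where each side of the market is a direct sum of matroids, one for each agent.

\begin{theorem}\label{thm:main}
Given two ordered matroids and a common base $I$, it is NP-hard to distinguish between the following two cases:
\[
\text{$I$ is super popular;}\qquad\qquad \text{$I$ is not weakly defendable.}
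\]
This holds even if every agent has at most four elements, the agents on the second side have rank one, and each agent on the first side either has rank one or has the graphic matroid of a triangle with one doubled edge.
\end{theorem}

These instances are hospitals/residents markets in which a hospital has at most two seats, and may have one pair of applicants whom it cannot admit together. Since a common base has maximum size, it is hard to recognize maximum popular matchings in this class, although one of them can be found in polynomial time.

The same construction has several other consequences. With ordinary capacities, where popularity can be tested efficiently \cite{KM}, it shows that the weak popularity of Brandl and Kavitha is coNP-complete to test. It raises the problem with two prescribed edges from NP to the second level of the polynomial hierarchy. A variant gives an unconditional lower bound: in the oracle model, popularity has no short certificates. We complement these results with an approximate test for arbitrary matroids, which is based on a local exchange property.

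The proofs are elementary. The reduction uses the variable and clause layout of Gabow, Maheshwari and Osterweil \cite{GMO} for paths with forbidden pairs, and the customary labelling of edges by votes \cite{HK}. The difficulty is that an agent who enforces a forbidden pair necessarily offers additional exchanges, and a linear order cannot make all of them unprofitable. We arrange that the usable ones lead backwards, to a place that the alternating cycle has already visited. The oracle bound hides a circuit-hyperplane, in the manner of Jensen and Korte \cite{JK}. The approximate test adapts the decomposition of exchange graphs into irreducible paths and cycles due to Lee, Sviridenko and Vondr\'ak \cite{LSV} and Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}.

Section~\ref{sec:def} recalls the model and states the remaining results. Section~\ref{sec:constr} describes the construction and derives the hardness results from one lemma, which is proved in Section~\ref{sec:lemma}. Section~\ref{sec:oracle} treats the oracle model, and Section~\ref{sec:approx} approximate verification.

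\section{Voting and popularity in matroid intersection}\label{sec:def}

\subsection{The four notions of popularity}

We follow the definitions of \cite{CKY}. For $i\in\{1,2\}$, let $M_i=(S,\cI_i,\succ_i)$ be an \emph{ordered matroid}, that is, a matroid with a linear order on its ground set. Each $M_i$ is given as a direct sum, whose summands are the \emph{agents} on side $i$.

Let $I,J\in\cI_1\cap\cI_2$. A \emph{pairing} for $(I,J)$ is a set $N$ of disjoint pairs $uv$ with $u\in I\setminus J$ and $v\in J\setminus I$. On side $i$, we consider the following conditions.
\begin{itemize}
\item[(P1)] $I-u+v\in\cI_i$ for all $uv\in N$.
\item[(P2)] $N$ covers each $v\in J\setminus I$ with $I+v\notin\cI_i$.
\item[(P3)] $N$ covers each $u\in I\setminus J$ with $J+u\notin\cI_i$.
\item[(P4)] The two elements of each pair belong to the same agent.
\item[(P5)] Within each agent, $N$ covers all of $I\setminus J$ or all of $J\setminus I$.
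\end{itemize}
The pairing is \emph{feasible} if it satisfies all five conditions, and \emph{weakly feasible} if it satisfies (P1) and (P2). A feasible pairing always exists \cite{CKY}. Put
\[
\vote_i(I,J,N)=|\{uv\in N: u\succ_i v\}|-|\{uv\in N: u\prec_i v\}|+|I|-|J|.
\]
Let $\vote_i(I,J)$ and $\weakvote_i(I,J)$ be the minimum of this value over the feasible and the weakly feasible pairings, respectively.

The set $I$ is \emph{popular} if $\vote_1(I,J)+\vote_2(I,J)\ge0$ for all $J\in\cI_1\cap\cI_2$. It is \emph{defendable} if $\vote_1(J,I)+\vote_2(J,I)\le0$ for all such $J$. Replacing $\vote$ by $\weakvote$ in these two definitions gives \emph{super popularity} and \emph{weak defendability}, respectively.

It is convenient to count votes from the viewpoint of the competitor $J$, so we write
\[
\gain(I,J,N_1,N_2)=-\vote_1(I,J,N_1)-\vote_2(I,J,N_2).
\]
We say that $J$ \emph{robustly beats $I$ by $\Delta$} if the gain is at least $\Delta$ for all weakly feasible pairings $N_1,N_2$ for $(I,J)$.

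\subsection{Complexity of verification}

For given $I$ and $J$, the values $\vote_i(I,J)$ and $\weakvote_i(I,J)$ can be computed by weighted bipartite matching. Hence each of the four verification problems is in coNP, and Theorem~\ref{thm:main} together with \eqref{eq:chain} shows that each is coNP-complete.

For the two weaker notions, hardness does not need any constraints beyond capacities. In that setting, defendability is the weak popularity of \cite{BK}.

\begin{theorem}\label{thm:uniform}
Testing defendability and testing weak defendability are coNP-complete even if all agents have uniform matroids, of rank at most two on the first side and of rank one on the second side.
\end{theorem}

\begin{theorem}\label{thm:sigma}
For each property in \eqref{eq:chain}, it is $\Sigma_2^p$-complete to decide whether some common independent set with this property contains two given elements. This holds under the restrictions of Theorem~\ref{thm:main}. For the last two properties it also holds under those of Theorem~\ref{thm:uniform}.
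\end{theorem}

\begin{theorem}\label{thm:oracle}
There are instances with a super popular common base $I$ such that every collection of independence queries whose answers imply the popularity of $I$ has size $2^{\Omega(|S|)}$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Fix $0<\varepsilon<1$, and let a common independent set $I$ be given.
\begin{itemize}
\item[(a)] For arbitrary matroids, one can distinguish in polynomial time between the case that $I$ is super popular and the case that it is robustly beaten by $\varepsilon|S|$.
\item[(b)] The same task with $|S|^{1-\varepsilon}$ in place of $\varepsilon|S|$ is NP-hard.
\end{itemize}
\end{theorem}

\section{The construction}\label{sec:constr}

Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, where $m\ge1$ and each clause has between one and three literals. Let $0\le k\le n$. We call $\alpha\in\{0,1\}^k$ \emph{extendable} if some satisfying assignment agrees with $\alpha$ on $x_1,\dots,x_k$. Only Theorem~\ref{thm:sigma} needs $k>0$.

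Add the auxiliary clauses $C_{m+i}=\{x_i\}$ for $1\le i\le k$, and put $\ell=n+m+k$. An \emph{occurrence} is a pair consisting of one of the $m+k$ clauses and a literal in it.

\paragraph*{The digraph.}
We build a digraph $D=(V,A)$. It has \emph{joints} $v_0,\dots,v_\ell$, and two vertices $p_o,q_o$ for each occurrence $o$. \emph{Stage} $s$ consists of some \emph{routes} from $v_{s-1}$ to $v_s$.
\begin{itemize}
\item For $1\le i\le n$, the \emph{variable stage} $i$ has two routes $R_i^0$ and $R_i^1$. The route $R_i^\delta$ is a directed path. Its inner vertices are a new vertex $w_i^\delta$, followed by the vertices $p_o$ of all occurrences of the literal that is falsified by $x_i=\delta$.
\item For $1\le j\le m+k$, stage $n+j$ has a route $v_{n+j-1}\to q_o\to v_{n+j}$ for each occurrence $o$ in $C_j$.
\item There is a \emph{return arc} $a^*=v_\ell v_0$.
\end{itemize}
For each $i\le k$ we then add a \emph{selector}. It consists of two vertices $g_i,h_i$ and two arcs $g_ih_i,h_ig_i$, which we call its four \emph{inner elements}. Replace the first arc of $R_i^1$ by the two arcs
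\[
b_i=v_{i-1}g_i,\qquad b_i'=h_iw_i^1,
\]
and regard them as consecutive arcs of this route. Give stage $n+m+i$ a second route, its \emph{bypass}, formed by the arcs
\[
c_i=v_{n+m+i-1}h_i,\qquad c_i'=h_iv_{n+m+i}.
\]
Each of $p_o$ and $q_o$ has a single outgoing arc. We denote these arcs by $a(p_o)$ and $a(q_o)$.

\paragraph*{The agents.}
The ground set is $S=V\cup A$. Every $u\in V$ gives rise to two agents of rank one, without loops. The agent $T(u)$ on side 1 consists of $u$ and the arcs leaving $u$, and ranks $u$ last. The agent $H(u)$ on side 2 consists of $u$ and the arcs entering $u$, and ranks $u$ first. The exceptions to these preferences are as follows, where $i\le k$:
\[
\begin{array}{ll@{\qquad\qquad}ll}
T(v_{i-1}):& v_{i-1}w_i^0\succ v_{i-1}\succ b_i, & H(v_0):& a^*\succ v_0,\\[2pt]
T(h_i):& b_i'\succ h_ig_i\succ c_i'\succ h_i, & H(g_i):& g_i\succ b_i\succ h_ig_i,\\[2pt]
&& H(h_i):& h_i\succ g_ih_i\succ c_i.
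\end{array}
\]
Finally, for each occurrence $o$ we merge $T(p_o)$ and $T(q_o)$ into one agent of rank two, called a \emph{switch}, with preferences
\[
a(p_o)\succ p_o\succ a(q_o)\succ q_o.
\]
In the \emph{uniform instance}, any two of these four elements form a base. In the \emph{laminar instance}, any two form a base except $\{a(p_o),a(q_o)\}$. The preferences on each side are extended arbitrarily to a linear order on $S$. The laminar instance satisfies the restrictions of Theorem~\ref{thm:main}, and the uniform instance those of Theorem~\ref{thm:uniform}.

For $\alpha\in\{0,1\}^k$, obtain $I_\alpha$ from $V$ by replacing $\{g_i,h_i\}$ with $\{g_ih_i,h_ig_i\}$ whenever $\alpha_i=1$. Each $I_\alpha$ is a common base that contains $v_n$ and $v_\ell$.

\begin{lemma}\label{lem:key}
The two instances have the following properties.
\begin{itemize}
\item[(a)] If $\alpha$ is extendable, then in both instances $I_\alpha$ is not weakly defendable, and it is robustly beaten by $2$.
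\item[(b)] If $\alpha$ is not extendable, then $I_\alpha$ is super popular in the laminar instance and defendable in the uniform instance.
\item[(c)] In both instances, every weakly defendable set containing $v_n$ and $v_\ell$ equals some $I_\alpha$.
\end{itemize}
\end{lemma}

We postpone the proof to the next section and first derive the hardness results.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}]
Take $k=0$. The empty assignment is extendable exactly when $\varphi$ is satisfiable. Parts (a) and (b) of the lemma, with $I=V$, are the required reductions from 3-SAT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The problems belong to $\Sigma_2^p$ because verification is in coNP. Deciding $\exists X\,\forall Y\,\psi$ for a 3-DNF formula $\psi$ is $\Sigma_2^p$-complete \cite{Sto}. With $\psi=\neg\varphi$, this asks whether some $\alpha$ is not extendable.

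If there is such an $\alpha$, then by (b) and \eqref{eq:chain}, the set $I_\alpha$ has the property in question, and it contains $v_n$ and $v_\ell$. If there is none, then by (a) and (c), no weakly defendable set contains both $v_n$ and $v_\ell$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

Fix $\alpha$, write $I=I_\alpha$, and let $J$ be a common independent set. Call a pairing \emph{local} if it covers $J\setminus I$ and each pair lies within one agent. Since $I$ restricts to a base of every agent, all weakly feasible pairings for $(I,J)$ are local.

Given local pairings $N_1,N_2$ and an element $e\in J\setminus I$, let $\sigma_i(e)=1$ if $e$ is preferred to its $N_i$-partner on side $i$, and let $\sigma_i(e)=-1$ otherwise. The \emph{weight} of $e$ is $\wt(e)=\sigma_1(e)+\sigma_2(e)$. Then
\begin{equation}\label{eq:gain}
\gain(I,J,N_1,N_2)=\sum_{e\in J\setminus I}\wt(e)-2(|I|-|J|).
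\end{equation}
At selector $i$, the signs $(\sigma_1,\sigma_2)$ are as follows.
\[
\begin{array}{c|ccccc}
 &\text{inner elements outside }I& b_i&b_i'&c_i&c_i'\\ \hline
\alpha_i=0&(+,-)&(-,-)&(+,-)&(+,-)&(+,-)\\
\alpha_i=1&(-,+)&(-,+)&(+,-)&(+,-)&(-,-)
\end{array}
\]
The return arc has weight $2$. An arc $a(q_o)$ has weight $0$ if its $N_1$-partner is $q_o$, and weight $-2$ if this partner is $p_o$. Every other arc has signs $(+,-)$. Thus $a^*$ is the only element that can have positive weight.

Call $(J,N_1,N_2)$ \emph{tight} if $|J|=|I|$ and no element of $J\setminus I$ has negative weight. Since $|J|\le|I|$, equation \eqref{eq:gain} gives the following.

\begin{claim}\label{cl:tight}
If the gain is positive, then $a^*\in J$ and the triple is tight. If the gain is nonnegative and $a^*\notin J$, then the triple is also tight. \qed
\end{claim}

Consider a tight triple. Both pairings are then perfect. For $e\in J\setminus I$, let $e^+$ be the $N_1$-partner of the $N_2$-partner of $e$. This defines a permutation of $J\setminus I$. The elements of $J\setminus I$ that are not inner are route arcs or $a^*$. For such an arc $e$, let $\nxt(e)$ be the first element of $e^+,e^{++},\dots$ that is not inner. The map $\nxt$ permutes these arcs.

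\begin{claim}\label{cl:steps}
In a tight triple, each step from $e$ to $\nxt(e)$ is of one of the following types.
\begin{itemize}
\item[(S1)] $\nxt(e)$ follows $e$ on its route.
\item[(S2)] $e$ enters a joint, and $\nxt(e)$ leaves that joint.
\item[(S3)] $e$ enters some $q_o$ and $\nxt(e)=a(p_o)$, or $e=c_i$ and $\nxt(e)=b_i'$.
\end{itemize}
\end{claim}
\begin{proof}
Suppose that $e$ enters a vertex $u$ outside the selectors. Its $N_2$-partner is $u$, so $e^+$ is an arc in the side-1 agent that contains $u$. This arc leaves $u$, unless the agent is a switch and the arc leaves its other vertex. Pairing $p_o$ with $a(q_o)$ is excluded by tightness, and pairing $q_o$ with $a(p_o)$ gives (S3).

Otherwise $e\in\{b_i,c_i\}$. The $N_2$-partner of $e$, and that of any inner element of selector $i$, lies in $T(g_i)$ or $T(h_i)$. Hence $\nxt(e)\in\{b_i',c_i'\}$. By the table, a tight triple cannot use both $b_i$ and $c_i'$. The other three combinations are of type (S1) or (S3).
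\end{proof}

\begin{claim}\label{cl:routes}
If the triple is tight and $a^*\in J$, then $J$ contains all arcs of some route in every stage.
\end{claim}
\begin{proof}
Follow $\nxt$ from $a^*$ until it returns to $a^*$. The arcs met on the way are distinct. Call a step a \emph{jump} if it is not of type (S1) or (S2). Until the first jump, the sequence traverses one route in each of the stages $1,2,\dots$ in turn. So it suffices to show that there is no jump.

The first jump would lead to an arc of a stage $s$ whose last joint $v_s$ has already been entered. No jump leads to a later stage or to $a^*$. The sequence must therefore enter $v_s$ again before it returns to $a^*$. Then $J$ contains two elements of the rank-one agent $H(v_s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (a)]
Let $\beta$ be a satisfying assignment that extends $\alpha$. Choose $R_i^{\beta_i}$ in each variable stage. For each clause of $\varphi$, choose the route of a true literal. For the auxiliary clause $C_{m+i}$, choose the route of its literal if $\alpha_i=1$, and the bypass if $\alpha_i=0$.

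Obtain $J$ from $I$ by adding $a^*$ and all arcs of the chosen routes, and by deleting all vertices of these routes outside the selectors. From selector $i$, delete $h_i$ if $\alpha_i=0$, and delete $h_ig_i$ if $\alpha_i=1$.

The vertex $p_o$ is deleted only if the literal of $o$ is false, and $q_o$ only if it is true. Hence every agent either keeps its elements or exchanges a single one, and $J$ is a common base. As $I$ and $J$ are both bases, each side has exactly one weakly feasible pairing for $(I,J)$, and its reverse is the only one for $(J,I)$.

Under these pairings $a^*$ has weight $2$, and all other new elements have weight $0$. Here we use that $b_i$ is added only when $\alpha_i=1$, and $c_i'$ only when $\alpha_i=0$. Thus $J$ robustly beats $I$ by $2$, and $\weakvote_1(J,I)+\weakvote_2(J,I)=2$.
\end{proof}

\begin{proof}[Proof of part (b)]
Suppose that the conclusion fails. We first find a tight triple such that
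\begin{equation}\label{eq:pair}
a^*\in J\qquad\text{and}\qquad \{a(p_o),a(q_o)\}\not\subseteq J\ \text{ for every occurrence }o.
\end{equation}
In the laminar instance, $I$ is not super popular, so some $J$ has weakly feasible pairings with positive gain. This triple is as required, by Claim~\ref{cl:tight} and the independence of $J$.

In the uniform instance, there is a $J$ with $\vote_1(J,I)+\vote_2(J,I)>0$. Choose local pairings $N_1,N_2$ such that $a(q_o)$ is paired with $p_o$ on side 1 whenever $J$ contains both arcs of that switch. All agents have uniform matroids, so the reversed pairings are feasible for $(J,I)$. It follows that
\[
\gain(I,J,N_1,N_2)\ge\vote_1(J,I)+\vote_2(J,I)>0.
\]
By Claim~\ref{cl:tight}, the triple is tight and $a^*\in J$. If $J$ contained both arcs of a switch, then $a(q_o)$ would have weight $-2$. Hence \eqref{eq:pair} holds.

In either instance, take the routes given by Claim~\ref{cl:routes}, and define $\beta$ by letting $R_i^{\beta_i}$ be the route in variable stage $i$. If a chosen route passes through $q_o$, then by \eqref{eq:pair} no chosen route passes through $p_o$, so the literal of $o$ is true. Therefore $\beta$ satisfies $\varphi$.

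Let $i\le k$. If $\alpha_i=0$, then tightness excludes $b_i$, so $\beta_i=0$. If $\alpha_i=1$, then tightness excludes $c_i'$. The route chosen for $C_{m+i}$ is then not the bypass, so $\beta_i=1$. Thus $\beta$ extends $\alpha$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $J$ be weakly defendable with $v_n,v_\ell\in J$. We compare it with $I=I_{(0,\dots,0)}=V$. Since $\weakvote_1(V,J)+\weakvote_2(V,J)\le0$, there are weakly feasible pairings for $(V,J)$ with nonnegative gain. The arc $a^*$ is parallel to $v_\ell$ in $M_1$, so $a^*\notin J$. By Claim~\ref{cl:tight}, the triple is tight.

If $J$ contained an arc of a variable stage, then by Claim~\ref{cl:steps}, iterating $\nxt$ would lead to an arc entering $v_n$. This is impossible because $v_n\in J$. Consequently no step of type (S3) occurs. Iterating $\nxt$ from any other route arc would then lead to $a^*$, so $J$ contains no route arcs at all.

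Thus $J\setminus V$ consists of inner arcs of selectors. The successor of $g_ih_i$ can only be $h_ig_i$, and conversely, so these arcs occur in pairs. The set $V\setminus J$ consists of their $N_2$-partners, which are the corresponding vertices $g_i$ and $h_i$. Hence $J=I_\alpha$ for some $\alpha$.
\end{proof}

\section{Independence oracles}\label{sec:oracle}

The proof of Claim~\ref{cl:routes} tolerates any additional exchanges that lead backwards. This allows us to hide a satisfying assignment inside one large agent.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $n=2d$ and $k=0$, and let
\[
\varphi=\bigwedge_{i=1}^d (x_{2i-1}\vee\neg x_{2i})\wedge(\neg x_{2i-1}\vee x_{2i}).
\]
The set $\Omega$ of satisfying assignments has size $2^d$, and any two of its members differ in at least two variables. The laminar instance of $\varphi$ has $O(d)$ elements.

Write $a_i^\delta=v_{i-1}w_i^\delta$. Merge $T(v_0),\dots,T(v_{n-1})$ into one agent with preferences
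\[
a_1^0\succ a_1^1\succ v_0\succ a_2^0\succ a_2^1\succ v_1\succ\dots\succ a_n^0\succ a_n^1\succ v_{n-1}.
\]
Its independent sets are all sets of size at most $n$ except the sets $A_\beta=\{a_1^{\beta_1},\dots,a_n^{\beta_n}\}$ for $\beta\in\Omega$. Any two excluded sets share at most $n-2$ elements, so this is a sparse paving matroid. The set $V$ is still a common base.

We show that $V$ is super popular. The arc $a_i^\delta$ has weight $0$ if its $N_1$-partner is $v_j$ with $j\ge i-1$, and weight $-2$ otherwise. So Claim~\ref{cl:tight} still holds. In Claim~\ref{cl:steps} there is one new type of step, from an arc entering $v_j$ to an arc $a_i^\delta$ with $i\le j$. Such a step does not lead to a later stage, and if it is the first jump, then $v_i$ has already been entered. The proof of Claim~\ref{cl:routes} therefore applies unchanged. As in the proof of Lemma~\ref{lem:key}(b), a competitor with positive gain would contain the arcs of the routes $R_i^{\beta_i}$ for some $\beta\in\Omega$. It would then contain the dependent set $A_\beta$, which is impossible.

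Now fix $\beta\in\Omega$ and declare $A_\beta$ independent. The result is again a matroid. The set $J$ built from $\beta$ in the proof of Lemma~\ref{lem:key}(a) becomes a common base. The pairings used there are feasible for $(V,J)$ and have gain $2$, so $V$ is no longer popular.

This change affects a query only if the queried set meets the merged agent in exactly $A_\beta$. A collection of queries that proves the popularity of $V$ must contain such a query for every $\beta\in\Omega$, so it has at least $2^d$ members.
\end{proof}

\section{Approximate verification}\label{sec:approx}

In this section the two matroids are arbitrary. We use the following standard fact; see \cite[Chapter~39]{Sch}.

\begin{proposition}\label{prop:unique}
Let $I$ be independent in a matroid, let $U\subseteq I$, and let $W$ be disjoint from $I$. Join $u\in U$ to $v\in W$ if $I-u+v$ is independent. If this bipartite graph has a unique perfect matching, then $(I\setminus U)\cup W$ is independent. \qed
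\end{proposition}

\begin{lemma}\label{lem:local}
Let $I,J$ be common independent sets and let $L$ be a positive integer. Suppose that $J$ robustly beats $I$ by some $\Delta>4|J\setminus I|/L$. Then there is a common independent set $J'$ with $|I\triangle J'|\le 2L+1$ and $\weakvote_1(I,J')+\weakvote_2(I,J')<0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For (a), take an integer $L>4/\varepsilon$ and evaluate the vote against every common independent set $J'$ with $|I\triangle J'|\le2L+1$. This takes time $|S|^{O(1/\varepsilon)}$. If $I$ is super popular, then none of these sets wins. If $I$ is robustly beaten by $\varepsilon|S|$, then one of them wins by Lemma~\ref{lem:local}.

For (b), let $s$ be the number of elements in the laminar instance with $k=0$. Take $t=s^{\lceil1/\varepsilon\rceil}$ disjoint copies, and let $I$ be the union of the copies of $V$. Since $I$ is a common base, weakly feasible pairings for $(I,J)$ stay within agents, so gains add up over the copies. By Lemma~\ref{lem:key}, $I$ is super popular if $\varphi$ is unsatisfiable. Otherwise it is robustly beaten by $2t\ge(st)^{1-\varepsilon}$.
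\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $U=I\setminus J$ and $W=J\setminus I$. For $i\in\{1,2\}$, let
\[
F_i=\{v\in W: I+v\in\cI_i\},\qquad
E_i=\{uv: u\in U,\ v\in W\setminus F_i,\ I-u+v\in\cI_i\}.
\]
Call a matching in $E_i$ \emph{complete} if it covers $W\setminus F_i$. Complete matchings are weakly feasible pairings. One can be obtained from any weakly feasible pairing by deleting the pairs that meet $F_i$.

A \emph{piece} is a triple $P=(X,N_1,N_2)$ with $\emptyset\ne X\subseteq U\cup W$, where $N_i\subseteq E_i$ is a matching inside $X$ that covers $(X\cap W)\setminus F_i$, and the two matchings together connect $X$. Orient $N_1$ from $U$ to $W$, and $N_2$ from $W$ to $U$. A piece is then a directed cycle or a directed path, possibly a single vertex. Define
\[
\gain(P)=\sum_{i=1}^2\sum_{uv\in N_i}\sigma_i(u,v)+2\bigl(|X\cap W|-|X\cap U|\bigr),
\]
where $\sigma_i(u,v)=1$ if $v\succ_i u$, and $\sigma_i(u,v)=-1$ otherwise.

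A \emph{fractional partition} assigns weights $\lambda_P\ge0$ to the pieces so that the pieces containing any given element of $U\cup W$ have total weight $1$. The components formed by two complete matchings give an example. Choose a fractional partition that maximizes $\sum_P\lambda_P$.

\begin{claim}\label{cl:unique}
If $P=(X,N_1,N_2)$ has $\lambda_P>0$, then each $N_i$ is the unique perfect matching of $E_i$ on the vertices that it covers.
\end{claim}
\begin{proof}
By symmetry, suppose that $N_1'\ne N_1$ is another such matching. Let $Z$ be the directed cycle formed by $P$, closed by a dummy arc if $P$ is a path. Obtain $Z'$ from $Z$ by replacing $N_1$ with $N_1'$. In the multiset union of $Z$ and $Z'$, every vertex of $X$ has indegree and outdegree two.

An arc of $N_1'\setminus N_1$ is a chord of $Z$. Together with a segment of $Z$, it forms a directed cycle that misses some vertex of $X$. Remove this cycle and decompose the remaining arcs into directed cycles. There are at least two of these, because the missed vertex still has outdegree two. After deleting dummy arcs, we have at least three pieces that together cover each element of $X$ exactly twice. Replacing $P$ by these pieces, each with weight $\lambda_P/2$, increases the total weight. This is a contradiction.
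\end{proof}

For each $i$, the $\lambda$-weighted sum of the matchings $N_i$ is a fractional matching in $E_i$ that saturates $W\setminus F_i$. By the integrality of the bipartite matching polytope, it is a convex combination of complete matchings. Since $J$ robustly beats $I$ by $\Delta$, we obtain
\[
\sum_P\lambda_P\,\gain(P)\ge\Delta.
\]

Next we cut the long pieces in the support of $\lambda$. If $|X\cap W|>L$, split $X\cap W$ into $\rho=\lceil|X\cap W|/L\rceil\le 2|X\cap W|/L$ runs of at most $L$ consecutive elements. Each run, together with its neighbours in $P$, forms a piece. Every edge of $P$ lies in exactly one new piece. At most $\rho$ elements of $U$ lie in two new pieces, and all other elements lie in one. Hence the total gain drops by at most $2\rho\le4|X\cap W|/L$.

The weighted loss over all pieces is at most $4|W|/L<\Delta$. So some resulting piece $(X,N_1,N_2)$ has positive gain and $|X|\le2L+1$. Its matchings inherit the uniqueness property of Claim~\ref{cl:unique}.

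Let $J'=I\triangle X$ and fix $i$. By Proposition~\ref{prop:unique}, performing the exchanges in $N_i$ on $I$ gives a set in $\cI_i$. This set lies in the span of $I$, because $N_i$ avoids $F_i$. The piece contains at most one element of $F_i$, since such an element must be the first vertex of a path if $i=1$, and the last vertex if $i=2$. This element lies outside the span of $I$, so it can be added as well. The set obtained contains $J'$, and thus $J'\in\cI_i$.

Finally, $N_1$ and $N_2$ are weakly feasible for $(I,J')$, and their gain is the gain of the piece. Therefore $\weakvote_1(I,J')+\weakvote_2(I,J')<0$.
\end{proof}

\section{Conclusion}

We have answered the verification question of \cite{CKY}. Every notion between super popularity and weak defendability is coNP-hard to test, already for laminar constraints of rank two. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, none of them has a good characterization like the one for the marriage model. Large robust defeats, on the other hand, are detected by small exchanges in arbitrary matroids.

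Three questions are not settled here. Theorem~\ref{thm:sigma} prescribes two elements, and we do not know whether one suffices for $\Sigma_2^p$-hardness. The oracle bound covers popularity and super popularity, but we have not proved it for the two weaker notions. Finally, the approximate test requires a defeat under every weakly feasible pairing. It would be interesting to know whether it can be extended to competitors that win by a linear margin under just one pairing.

\end{document}
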